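\documentclass{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=3.5cm,right=3.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[subsection]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{introproposition}{Proposition}
\newtheorem{Slemma}{Lemma}[section]

\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\dbar}{\bar\partial}
\newcommand{\HC}{\mathrm{HC}_{\mathrm{cont}}}
\newcommand{\hkr}{\mathrm{hkr}}
\newcommand{\td}{\mathrm{td}}

\title{Continuous Formality for the Dolbeault Algebra\\ without Resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

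\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Antweiler's theorem that the continuous Hochschild complex of the Dolbeault algebra of a complex manifold is $L_\infty$-equivalent to the Dolbeault complex of polyvector fields. That the HKR-map is a quasi-isomorphism follows from a cut-off and a Hadamard lemma for cocycles, without resolutions, contraderived categories or spectral sequences. As in the original proof, the higher components of the equivalence come from formality for holomorphic polydifferential operators. We also correct one point of the statement. The linear term of the equivalence is the HKR-map twisted by the square root of the Todd form, and on the product of a K3 surface with $\mathbb P^1$ the twist cannot be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}
Kontsevich's formality theorem \cite{Kon} compares polyvector fields with those Hochschild cochains that are polydifferential operators. For a complex manifold $X$, Antweiler \cite{Ant} obtained a version that allows all continuous cochains on the Fréchet dg-algebra $\A(X)=(\Omega^{0,*}(X),\dbar)$, including the non-local ones. His proof interprets the resulting complex $\HC(\A(X))$ in a contraderived category of locally convex bimodules. It passes to charts by a projectivity theorem of Ogneva and computes there with a Koszul-type resolution of infinite rank.

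We give a proof that stays inside the Hochschild complex. The idea is that cocycles obey Hadamard's lemma. On a convex chart, integrating along the contraction of the inputs towards the output point shows that every cocycle $f$ is cohomologous to
\[ f_0+\sum_j \frac{\partial}{\partial z^j}\cup f^{(j)},\]
where $f_0$ is a $\dbar$-closed form and the $f^{(j)}$ are cocycles with fewer arguments. No antiholomorphic derivatives occur, because of Cartan's formula. Repeating this step turns $f$ into a polyvector field.

Write $\T(X)=\Lambda T^{1,0}X\otimes\A(X)$ for the Dolbeault complex of polyvector fields. We omit throughout the degree shift that makes $\T(X)$ and $\HC(\A(X))$ into dg-Lie algebras.

\begin{maintheorem}
Let $X$ be any complex manifold.
\begin{enumerate}
\item The HKR-map $\hkr:\T(X)\to\HC(\A(X))$ is a quasi-isomorphism. Hence the continuous Hochschild cohomology of $\A(X)$ is $H^*(X,\Lambda T^{1,0}X)$.
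\item There is an $L_\infty$-quasi-isomorphism $\T(X)\to\HC(\A(X))$ with linear term $\hkr\circ\td^{1/2}$. Here $\td^{1/2}=1+\cdots$ is contraction with the square root of a Todd form of $X$.
\end{enumerate}
\end{maintheorem}

The second part is worded in \cite{Ant} as saying that the HKR-map extends to an $L_\infty$-quasi-isomorphism. Our linear term is $\hkr$ plus terms that raise the form degree. We do not prove that these terms can always be left out, because that is false:

\begin{introproposition}[\ref{counter}]
If $X$ is the product of a K3 surface and $\mathbb P^1$, then $\hkr$ does not preserve the Lie bracket on cohomology. It is therefore not the linear term of any $L_\infty$-morphism.
\end{introproposition}

The correction does not affect the $L_\infty$-equivalence of the two dg-Lie algebras, or the resulting equivalence of their formal deformation theories.

\subsection{Outline and statement of the results}
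In Section~\ref{sec:cochains} we write cochains as operators on forms on $U\times X^n$ and reduce to a chart (Lemma~\ref{local}). In Section~\ref{sec:formality} we prove the Hadamard lemma (Lemma~\ref{hadamard}) and deduce part~1 (Theorem~\ref{thm:hkr}). Beyond calculus and basic sheaf theory, this uses two classical facts: the identity $\A(Y)\hat\otimes\A(Z)=\A(Y\times Z)$, and the vanishing of sheaf cohomology above the dimension of a manifold.

Part~2 is Theorem~\ref{thm:formal}. Like \cite{Ant}, we deduce it from part~1 and the holomorphic version of Kontsevich's theorem, which we state as Theorem~\ref{LSX}. That result concerns only polydifferential operators and is not used in part~1. The appendix checks that our complex is the one defined in \cite{Ant}. No result of that paper is used.

\subsection{Relations to other work}
The only earlier proof we know of for continuous cochains on $\A(X)$ is that of \cite{Ant}. We keep two of its ideas: cochains are made into a sheaf by restricting their values, and the $L_\infty$-morphism is taken from the polydifferential theory. For polydifferential cochains on $\A(X)$, the cohomology was computed by Chen, Xiang and Xu \cite{CXX}, using PBW isomorphisms and homological perturbation. The continuous theory for smooth functions goes back to Connes \cite{Con} and Pflaum \cite{Pfl98}.

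Localisation near the diagonal is Teleman's method \cite{Tel}. The cut-off homotopy in Lemma~\ref{local} is the one in \cite[Section 2]{Pfl22}, which follows Brasselet and Pflaum \cite{BP}. The closest precedent for Lemma~\ref{hadamard} is the local homotopy formula of De Wilde and Lecomte \cite{DL} for polydifferential cochains. Other explicit homotopies are given in \cite{Hal,DESW}. Our identity \eqref{eq:g} is a chain-level form of Gerstenhaber's Leibniz rule \cite{Ger}, and we claim no novelty for it. What we add is its combination with Cartan's formula and the radial integral of the Poincaré lemma. This treats non-local cochains and the Dolbeault differential in one step.

The Todd correction is due to Kontsevich \cite{Kon}, with detailed proofs in \cite{CV,LSX}. Liao, Stiénon and Xu point out in the introduction of \cite{LSX} that for Lie pairs the untwisted HKR-map does not extend in general. Proposition~\ref{counter} gives an explicit complex manifold where this happens.

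\section{Continuous Hochschild cochains}\label{sec:cochains}
\subsection{Notations and conventions}
Manifolds are Hausdorff and second countable, and $m=\dim_{\mathbb C}X$. Commutators and linearity are meant in the graded sense. Juxtaposition of maps denotes composition. In a chart, a vector field of type $(1,0)$ acts on $(0,*)$-forms by differentiating their coefficients. This is independent of the chart, since the transition functions of the $d\bar z^j$ are antiholomorphic.

For open sets $U\subseteq V\subseteq X$ put
\[ P_n=P_n(U,V)=\A(U\times V^n)=\A(U)\hat\otimes\A(V)^{\hat\otimes n}.\]
For the last equality see \cite[Theorem 51.6]{Tre}; it passes to vector bundles on manifolds by partitions of unity. We write points of $U\times V^n$ as $(x,y_1,\dots,y_n)$ and set $y_0=y_{n+1}=x$. For $0\le i,k\le n$, the face $d_i:P_n\to P_{n-1}$ is restriction to $\{y_i=y_{i+1}\}\cong U\times V^{n-1}$, and the degeneracy $s_k:P_n\to P_{n+1}$ is pullback along the map that forgets $y_{k+1}$. These are morphisms of dg-algebras over $\A(U)$, and
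\[ d_is_k=s_{k-1}d_i\quad(i<k),\qquad d_ks_k=d_{k+1}s_k=1,\qquad d_is_k=s_kd_{i-1}\quad(i>k+1).\]
The Hochschild boundary is $b=\sum_i(-1)^id_i$.

\begin{definition}
A \emph{cochain} of arity $n$ and degree $n+q$ is a continuous $\A(U)$-linear map $f:P_n\to\A(U)$ that raises form degree by $q\in\mathbb Z$ and satisfies $fs_k=0$ for all $k$. Equivalently, it is a continuous $n$-linear map $\A(V)^n\to\A(U)$ of degree $q$ that vanishes when an argument is $1$. We denote by $C(U,V)$ the complex of finite sums of cochains, with differential
\[ Df=fb+(-1)^n[\dbar,f].\]
Let $\mathcal C$ be the sheafification of $U\mapsto C(U,X)$. A section of $\mathcal C$ over $U$ of a given degree is a locally finite sum $\sum_n f_n$ of cochains $f_n:\A(X)^n\to\A(U)$. We put $\HC(\A(X))=\mathcal C(X)$.
\end{definition}

By Lemma~\ref{same}, this is the complex of \cite{Ant}. The other usual sign conventions give isomorphic complexes. We give $\Lambda^nT^{1,0}U\otimes\A(U)$ the differential $(-1)^n\dbar$. Then
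\[ \hkr(v_1\wedge\dots\wedge v_n\otimes\alpha)(a_1,\dots,a_n)=\frac1{n!}\sum_{\nu\in S_n}\operatorname{sgn}(\nu)\,\alpha\, v_{\nu(1)}(a_1)\cdots v_{\nu(n)}(a_n)\]
defines a chain map $\T(U)\to C(U,V)$.

The following formula will be used to check our homotopies.

\begin{lemma}\label{cancel}
Suppose that maps $h_k:P_n\to P_{n+1}$, given for all $0\le k\le n$, satisfy $d_ih_k=h_{k-1}d_i$ for $0<i<k$ and $d_ih_k=h_kd_{i-1}$ for $i>k+1$. Put $h=\sum_k(-1)^kh_k$. Then on $P_n$ we have
\[ bh+hb=\sum_{k=0}^n(d_k-d_{k+1})h_k+\sum_{k=1}^n(-1)^k(d_0h_k-h_{k-1}d_0).\]
\end{lemma}
\begin{proof}
Expand the left side. The hypotheses cancel all other terms in pairs.
\end{proof}

\subsection{Localisation}
The restriction $\A(X)\to\A(V)$ has dense image, so $C(U,V)$ is a subcomplex of $C(U,X)$.

\begin{lemma}\label{local}
If $U$ is relatively compact in $V$, then $C(U,V)\hookrightarrow C(U,X)$ is a quasi-isomorphism.
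\end{lemma}
\begin{proof}
We show that the quotient is acyclic. Let $f\in C(U,X)$ satisfy $Df\in C(U,V)$, and let $f_n$ be its component of highest arity that is not in $C(U,V)$. Then $n\ge1$ and $f_nb\in C(U,V)$. It suffices to lower $n$ by subtracting a coboundary.

Choose a metric on $X$ and $\varepsilon>0$ such that the closed $\varepsilon$-neighbourhood $K$ of $\overline U$ is a compact subset of $V$. Choose $\rho\in C^\infty(X\times X)$ equal to $1$ on the diagonal and to $0$ on pairs at distance at least $\varepsilon/n$. Put $\rho_i=\rho(y_i,y_{i+1})$ and $h_k=\rho_0\cdots\rho_k\,s_k$. The face $d_i$ sends $\rho_0\cdots\rho_k$ to $\rho_0\cdots\rho_{k-1}$ if $i\le k$, and to $\rho_0\cdots\rho_k$ otherwise. So Lemma~\ref{cancel} applies, its second sum vanishes, and its first sum telescopes:
\[ bh+hb=1-M,\qquad M=\rho_0\cdots\rho_n .\]
The function $M$ is supported in $U\times K^n$. Hence multiplication by $M$ factors continuously through $P_n(U,V)$.

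It remains to normalise. Let $\epsilon_i:P_n\to P_n$ be the substitution $y_i=x$, and let $\Pi=\prod_{i=1}^n(1-\epsilon_i)$. This is the projection onto $\bigcap_i\ker\epsilon_i$ along $\sum_k\operatorname{im}s_k$. Both are subcomplexes for $b$, so $\Pi$ commutes with $b$. Since $f_n\Pi=f_n$, we obtain
\[ f_n-(f_nh\Pi)b=f_nM\Pi+(f_nb)h\Pi .\]
The right side lies in $C(U,V)$, as $h$ and $\Pi$ commute with restriction to $V$. Thus all components of $f-D(f_nh\Pi)$ of arity at least $n$ lie in $C(U,V)$.
\end{proof}

\section{Continuous formality for complex manifolds}\label{sec:formality}
\subsection{Convex charts}
In this subsection $V\subseteq\mathbb C^m$ is open and convex, $U\subseteq V$ is open, and $\xi_j=\partial/\partial z^j$. The cup product of $\xi_j$ with a cochain $f$ is $\xi_j\cup f=f\,d_0\,\partial_{y_1^j}$, that is,
\[ (\xi_j\cup f)(a_0,\dots,a_n)=(-1)^{q|a_0|}\,\xi_j(a_0)\,f(a_1,\dots,a_n).\]
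Define $(\xi_j\xi_l)\cup f$ in the same way. For a cocycle $f$, the product rule gives
\begin{equation}\label{eq:cup}
D(\xi_j\cup f)=0,\qquad D\big((\xi_j\xi_l)\cup f\big)=-\xi_j\cup\xi_l\cup f-\xi_l\cup\xi_j\cup f .
\end{equation}
Also $D(\xi_j\cup f)=-\xi_j\cup Df$ for any $f$. So the operators $\xi_j\cup(-)$ act on the cohomology of $C(U,V)$, and they anticommute there.

\begin{lemma}[Hadamard lemma for cocycles]\label{hadamard}
Let $f=f_0+\dots+f_N\in C(U,V)$ be a cocycle, with $f_n$ of arity $n$. Then $\dbar f_0=0$, and $f$ is cohomologous to $f_0+\sum_{j=1}^m\xi_j\cup f^{(j)}$ for cocycles $f^{(j)}$ whose components have arity less than $N$.
\end{lemma}
\begin{proof}
The component of $Df$ of arity $0$ is $\dbar f_0$, which proves the first claim. Put $w_i=y_i-x\in\mathbb C^m$, so that $w_0=w_{n+1}=0$ on $U\times V^n$.

\emph{Step 1: integrate the Euler field.} For $0\le t\le1$ let $\phi_t$ be the holomorphic self-map of $U\times V^n$ that fixes $x$ and replaces each $w_i$ by $tw_i$. Let $L$ be the Lie derivative along the Euler field $\sum_i(w_i\cdot\partial_{y_i}+\bar w_i\cdot\partial_{\bar y_i})$. Then $\phi_t^*L=t\frac{d}{dt}\phi_t^*$, and in particular $\phi_0^*L=0$. Hence
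\[ G=\int_0^1(\phi_t^*-\phi_0^*)\,\frac{dt}{t}\qquad\text{satisfies}\qquad GL=1-\phi_0^* .\]
As $\phi_t$ is smooth in $(t,x,y)$ up to $t=0$, the operator $G$ is continuous on $P_n$. Like each $\phi_t^*$, it is $\A(U)$-linear and commutes with $\dbar$, $d_i$ and $s_k$. So $f'=fG$ is a cocycle. For $n\geq1$ the map $\phi_0^*$ takes values in $\operatorname{im}s_0$, so $f\phi_0^*=f_0$. Therefore
\[ f-f_0=f'L .\]

\emph{Step 2: remove the antiholomorphic part.} Let $\iota$ be contraction with $\sum_i\bar w_i\cdot\partial_{\bar y_i}$. On $(0,*)$-forms, Cartan's formula reads
\[ L=E+[\dbar,\iota],\qquad E=\sum_{i=1}^n w_i\cdot\partial_{y_i}.\]
The operator $\iota$ is $\A(U)$-linear. It commutes with $d_i$ and $s_k$, since these are pullbacks along holomorphic maps that commute with $\phi_t$. So $Ic=(-1)^{\deg c}c\,\iota$ defines an operator on $C(U,V)$, and $(DI+ID)c=c\,[\dbar,\iota]$. Thus $f-f_0$ is cohomologous to $f'E$.

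\emph{Step 3: factor the holomorphic part.} Put $\nabla_k=\partial_{y_1}+\dots+\partial_{y_k}$, with $\nabla_0=0$, and define maps $P_n\to P_{n+1}$ by
\[ \sigma_j=\sum_{k=0}^n(-1)^k\,w_{k+1}^j\,s_k,\qquad g=\sum_{k=0}^n(-1)^k\,w_{k+1}\cdot s_k\nabla_k .\]
The face $d_i$ sends $w_{k+1}$ to $w_k$ if $i\le k$, and to $w_{k+1}$ otherwise. By the chain rule,
\[ d_i\nabla_k=\begin{cases}\nabla_{k-1}d_0+d_0\partial_{y_1}&\text{if }0=i<k,\\ \nabla_{k-1}d_i&\text{if }0<i<k,\\ \nabla_kd_i&\text{if }i>k.\end{cases}\]
So Lemma~\ref{cancel} applies to both maps. It gives $b\sigma_j+\sigma_jb=\sum_k(w_k^j-w_{k+1}^j)=0$ and
\begin{equation}\label{eq:g}
\begin{aligned}
bg+gb&=\sum_{k=0}^n(w_k-w_{k+1})\cdot\nabla_k+\sum_{k=1}^n(-1)^k\,w_k\cdot s_{k-1}d_0\partial_{y_1}\\
&=E-\sum_{j=1}^m\sigma_j\,d_0\,\partial_{y_1^j}.
\end{aligned}
\end{equation}
Let $h$ be $\sigma_j$ or $g$. It is continuous and $\A(U)$-linear, and it commutes with $\dbar$ because the $w_i$ are holomorphic. It preserves $\sum_k\operatorname{im}s_k$, since it sends a form independent of some $y_l$ to a sum of such forms. Hence $f'h\in C(U,V)$, and $Df'=0$ gives $D(f'h)=f'(bh+hb)$. It follows that $f^{(j)}=f'\sigma_j$ is a cocycle with components of arity less than $N$, and that
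\[ f'E=D(f'g)+\sum_j\xi_j\cup f^{(j)} .\qedhere\]
\end{proof}

\begin{proposition}\label{convex}
The map $\hkr:\T(U)\to C(U,V)$ is a quasi-isomorphism.
\end{proposition}
\begin{proof}
By Lemma~\ref{hadamard} and induction on $N$, the cohomology of $C(U,V)$ is spanned by the cocycles $\xi_{j_1}\cup\dots\cup\xi_{j_n}\cup\alpha$ with $\alpha\in\A(U)$ closed. By \eqref{eq:cup}, such a cocycle is cohomologous to its antisymmetrisation $\hkr(\xi_{j_1}\wedge\dots\wedge\xi_{j_n}\otimes\alpha)$. So $\hkr$ is surjective on cohomology.

For injectivity, observe that $\hkr$ has the left inverse
\[ r(f)=\sum_{j_1,\dots,j_n}\xi_{j_1}\wedge\dots\wedge\xi_{j_n}\otimes f(z^{j_1},\dots,z^{j_n}).\]
We have $r(fb)=0$: each inner term of $fb$ is symmetric in two arguments, and the two outer terms cancel after a cyclic permutation. Since also $\dbar z^j=0$, the map $r$ is a chain map.
\end{proof}

\subsection{Globalisation}
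\begin{theorem}\label{thm:hkr}
For every complex manifold $X$, the map $\hkr:\T(X)\to\HC(\A(X))$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
By Proposition~\ref{convex} and Lemma~\ref{local}, the map $\T(U)\to C(U,X)$ is a quasi-isomorphism whenever $U$ is relatively compact in a convex chart. Passing to stalks shows that the cone $\mathcal K$ of $\hkr:\T\to\mathcal C$ is an exact complex of sheaves. Its terms are $C^\infty$-modules, so they have no higher cohomology. Let $\mathcal Z^p\subseteq\mathcal K^p$ be the sheaf of cocycles. The exact sequences $0\to\mathcal Z^{p-1}\to\mathcal K^{p-1}\to\mathcal Z^p\to0$ give, for every $p\in\mathbb Z$,
\[ H^p(\mathcal K(X))\cong H^1(X,\mathcal Z^{p-1})\cong\dots\cong H^{2m+1}(X,\mathcal Z^{p-2m-1}).\]
The last group is zero, since sheaf cohomology on a manifold vanishes in degrees above its real dimension \cite[II.5.13]{God}.
\end{proof}

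\subsection{Formality}
Let $\mathcal D(X)$ be the dg-Lie algebra of $(0,*)$-forms with values in holomorphic polydifferential operators. In a chart, its elements are finite sums of terms $\alpha\,\xi^{I_1}\otimes\dots\otimes\xi^{I_n}$, with $\alpha$ a $(0,*)$-form and the $I_l$ multi-indices. Its differential is the sum of $\dbar$ and the Hochschild differential. Its bracket is the Gerstenhaber bracket, extended linearly over the $d\bar z^j$.

Choose a smooth torsion-free $(1,0)$-connection $\nabla^{1,0}$ on $T^{1,0}X$; one exists by a partition of unity. Let $\Theta$ be the $(1,1)$-part of the curvature of $\dbar+\nabla^{1,0}$. The Todd form
\[ \td=\det\frac{\Theta}{1-e^{-\Theta}}\in\bigoplus_k\Omega^{k,k}(X)\]
is $\dbar$-closed with constant term $1$. Contraction with its square root is therefore a unipotent automorphism $\td^{1/2}$ of the complex $\T(X)$.

We use the main theorem of \cite{LSX} for the Lie pair $(TX\otimes\mathbb C,T^{0,1}X)$. It is a form of the holomorphic formality theorem \cite[Corollary 5.3]{CDH} used in \cite{Ant}, with the linear term identified.

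\begin{theorem}[Liao--Stiénon--Xu]\label{LSX}
There is an $L_\infty$-quasi-isomorphism $\T(X)\to\mathcal D(X)$ with linear term $\hkr\circ\td^{1/2}$.
\end{theorem}

\begin{theorem}\label{thm:formal}
For every complex manifold $X$, there is an $L_\infty$-quasi-isomorphism $\T(X)\to\HC(\A(X))$ with linear term $\hkr\circ\td^{1/2}$.
\end{theorem}
\begin{proof}
Let $\mathcal N\subseteq\mathcal D(X)$ be the dg-Lie subalgebra of operators that vanish when an argument is $1$. It contains the image of $\hkr$. The inclusion is a quasi-isomorphism, by the normalisation theorem for cosimplicial vector spaces applied in each of the finitely many form degrees. Choose a contraction of $\mathcal D(X)$ onto $\mathcal N$, with projection $p$ and with a homotopy vanishing on $\mathcal N$. By homotopy transfer (see \cite{Ber}), $p$ is the linear term of an $L_\infty$-morphism to the transferred structure on $\mathcal N$. This structure is the original one, because every tree in a higher transferred bracket applies the homotopy to a bracket of two elements of $\mathcal N$.

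Now let the elements of $\mathcal N$ act on forms:
\[ (\alpha\,\xi^{I_1}\otimes\dots\otimes\xi^{I_n})(a_1,\dots,a_n)=\alpha\,\xi^{I_1}(a_1)\cdots\xi^{I_n}(a_n).\]
The $\xi_j$ are commuting derivations of the algebra of forms, they commute with $\dbar$, and they annihilate the $d\bar z^l$ and their transition functions. So this action is independent of the chart and respects differentials and insertions. It defines a dg-Lie morphism $\mathcal N\to\HC(\A(X))$.

With Theorem~\ref{LSX} we obtain a composite $L_\infty$-morphism
\[ \T(X)\longrightarrow\mathcal D(X)\longrightarrow\mathcal N\longrightarrow\HC(\A(X)).\]
Since $p$ is the identity on $\mathcal N$, its linear term is $\hkr\circ\td^{1/2}$. This is a quasi-isomorphism by Theorem~\ref{thm:hkr}.
\end{proof}

\begin{remark}
Suppose that $T^{1,0}X$ has a holomorphic connection, as it does on Stein manifolds and complex tori. Symmetrising gives a torsion-free one, for which $\Theta=0$ and $\td=1$. The linear term is then exactly $\hkr$.
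\end{remark}

\subsection{Necessity of the Todd correction}
\begin{proposition}\label{counter}
Let $S$ be a K3 surface and $X=S\times\mathbb P^1$. Then the isomorphism induced on cohomology by $\hkr:\T(X)\to\HC(\A(X))$ does not preserve the Lie bracket. In particular, $\hkr$ is not the linear term of an $L_\infty$-morphism.
\end{proposition}
\begin{proof}
The linear term of an $L_\infty$-morphism preserves the bracket on cohomology. By Theorems~\ref{thm:hkr} and~\ref{thm:formal}, it therefore suffices to show that the automorphism $J$ of $H^*(X,\Lambda T^{1,0}X)$ induced by $\td^{1/2}$ does not preserve the Schouten bracket.

By multiplicativity and $c_1(S)=0$, the class of $\td^{1/2}$ is $(1+\tau)(1+\kappa)$. Here $\kappa\in H^1(\mathbb P^1,\Omega^1)$, and $\tau\in H^2(S,\Omega^2)$ is a non-zero multiple of $c_2(S)$. As $\int_Sc_2(S)=24$, we have $\tau\neq0$.

Let $\omega$ be a holomorphic symplectic form on $S$ and $\pi$ the inverse bivector. Contraction with $\pi$ identifies $\Omega^2_S$ with $\mathcal O_S$, so it sends $\tau$ to a non-zero class $\beta\in H^2(S,\mathcal O_S)$. We represent $\beta$ by a multiple of $\bar\omega$. This form has antiholomorphic coefficients, so it is central for the Schouten bracket.

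For a holomorphic vector field $u$ on $\mathbb P^1$, the contraction of $\kappa$ with $u$ lies in $H^1(\mathbb P^1,\mathcal O)=0$. Hence
\[ J(\pi\wedge u)=\pi\wedge u+\beta u .\]
Take $u=\partial_t$ and $v=t\partial_t$ in an affine coordinate $t$, so that $[u,v]=u$. The bracket $[\pi\wedge u,\pi\wedge v]$ is a $5$-vector field on a threefold, and so it vanishes. On the other hand, the component of $[J(\pi\wedge u),J(\pi\wedge v)]$ in $H^2(X,\Lambda^3T^{1,0}X)$ is
\[ \beta\,[\pi\wedge u,v]+\beta\,[u,\pi\wedge v]=2\beta\,\pi\wedge u .\]
This is non-zero by the Künneth formula.
\end{proof}

\appendix
\section{Background on the continuous Hochschild complex}
Put $A=\A(X)$. In \cite{Ant}, $\HC(A)$ consists of the continuous bimodule maps to $A$ from the product totalisation of the reduced bar construction. The projective tensor product commutes with products \cite[Section 15.4]{Jar}, so these are the continuous linear maps
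\begin{equation}\label{eq:prod}
f:\prod_{n\ge0}(A/\mathbb C)^{\hat\otimes n}[n]\longrightarrow A .
\end{equation}

\begin{Slemma}\label{same}
The maps \eqref{eq:prod} are exactly the locally finite sums of cochains. These sums are closed under the Gerstenhaber bracket.
\end{Slemma}
\begin{proof}
The direct sum is dense in the product, so $f$ is determined by its components $f_n$. Let $K\subseteq X$ be compact. By continuity, $\sup_K|f(-)|$ is bounded by a seminorm that involves only finitely many factors. Hence the values of almost all $f_n$ vanish on $K$, which is local finiteness. Conversely, a locally finite sum defines a continuous map \eqref{eq:prod}, because continuity of a map into $A$ can be tested locally on $X$.

The same bound shows that the values of the $f_n$ on $K$ depend only on the restrictions of their arguments to some relatively compact open set $W$. Almost all components of a second locally finite sum vanish on $W$. So only finitely many of their insertions into the $f_n$ are non-zero on $K$.
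\end{proof}

\end{document}
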